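\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\intr}{\int_{\R^n}}

\begin{document}

\title[Fractional energies and unfolding]{Localization and homogenization of fractional energies: a short proof by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez Bonder and Salort have shown that anisotropic fractional $p$-energies with $\ve$-periodic kernels $\Gamma$-converge, as $s\uparrow1$ and $\ve\downarrow0$, to a convex combination of the homogenized and the averaged local energies, with weight $\theta=\lim\ve^{p(1-s)}$. We give a short, self-contained proof. After periodic unfolding and the substitution $t=|h|^{p(1-s)}$, the energy becomes an integral over a fixed measure space. The lower bound then follows from the weak lower semicontinuity of the $L^p$ norm, and the upper bound from dominated convergence. The kernel only has to approach its profile in mean, with no rate, which answers a question of those authors.
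\end{abstract}

\maketitle

\section{Introduction}

The formula of Bourgain, Brezis and Mironescu \cite{BBM} recovers the $p$-Dirichlet integral from the rescaled Gagliardo seminorms as $s\uparrow1$, and Ponce \cite{Ponce} showed that this limit is also a $\Gamma$-limit. If the seminorms carry a weight of small period $\ve$, this localization competes with homogenization. A model for the competition is
\begin{equation}\label{energy}
\E_{\ve,s}(u)=(1-s)\iint_{\R^n\times\R^n}m\Big(\frac x\ve,h\Big)\frac{|u(x)-u(x-h)|^p}{|h|^{n+sp}}\,dx\,dh,\qquad1<p<\infty .
\end{equation}
Here $m(y,h)$ lies between two positive constants, has period cell $Q=(0,1)^n$ in $y$, and approaches a profile $a(y,h/|h|)$ for small $h$. The profile determines a local density, its average and its homogenization:
\begin{equation}\label{densities}
\begin{gathered}
\A(y,\xi)=\frac1p\int_{\Sn}a(y,\omega)|\xi\cdot\omega|^p\,d\omega,\qquad\bar\A(\xi)=\int_Q\A(y,\xi)\,dy,\\
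\A^*(\xi)=\inf_{v\in W^{1,p}_{\rm per}(Q)}\int_Q\A(y,\xi+\nabla v(y))\,dy .
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{The joint limit.} Let $s\uparrow1$ and $\ve\downarrow0$ with $\ve^{p(1-s)}\to\theta$. Fern\'andez Bonder and Salort \cite[Theorem 4.1]{FBS} proved that $\E_{\ve,s}$ then $\Gamma$-converges to the local energy with density $\theta\A^*+(1-\theta)\bar\A$. Our purpose is to give a simpler proof of their whole statement, including compactness, the endpoints $\theta=0,1$ and the Dirichlet condition (Theorem \ref{main}). They assume that $|m(y,r\omega)-a(y,\omega)|\le C_0r$, and leave open whether convergence in mean, with no rate, is enough. The proof below needs only this weaker hypothesis.

\medskip
\noindent\textbf{Related results.} That the two limits do not commute was noticed in \cite{FBS0}. For $p=2$ and continuous isotropic coefficients on a bounded domain, Braides, Brusca and Donati \cite{BBD} treated the regime $1-s\ll\ve^2$ by discretization. Braides, Mannella and Schiavoni Piazza \cite{BMS} added a blow-up argument and found the convex combination in all regimes, for coefficients which may oscillate in both variables; see also the review \cite{BMPS}. The proof in \cite{FBS} covers every $p$ and measurable anisotropic kernels. It cuts the range of $|h|$ into three bands and mollifies at a different scale in each of the two outer ones. The large scales are reduced to a Bourgain--Brezis--Mironescu inequality on a band. The small scales are reduced to a local homogenization problem with perturbed coefficients, which is solved by convex duality.

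\medskip
\noindent\textbf{The approach.} In \cite{BMS,FBS} the weight $\theta$ is explained as the mass which the measure $d(r^{p(1-s)})$ gives to $(0,\ve)$. We take $t=r^{p(1-s)}$ as the variable of integration and pass to the limit \emph{for each fixed $t$}. The length $r$ is then much smaller than $\ve$ if $t<\theta$, and much larger than $\ve^s$ if $t>\theta$. The intermediate band shrinks to the point $t=\theta$, and no cut-off scales have to be chosen. We also unfold the variable $x$, which removes $\ve$ from the kernel. It then suffices to see that the unfolded difference quotients of a sequence with bounded energy tend, as distributions, to
$$
\big(\nabla u(x)+\nabla_yw(x,y)\big)\cdot\omega\quad\text{if }t<\theta,\qquad\qquad\nabla u(x)\cdot\omega\quad\text{if }t>\theta,
$$
for some $w$ periodic in $y$. Both limits come from one estimate on translations, the same that gives compactness, and the kernel plays no role in their computation. Neither the sequence nor the kernel is regularized. We use no duality and no minimizer of the cell problem, and we quote no homogenization or localization theorem.

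Several ingredients are borrowed, although all are proved here. The unfolding operator and the argument for the periodicity of $w$ are due to Cioranescu, Damlamian and Griso \cite{CDG}. They are a form of the two-scale convergence of Nguetseng and Allaire \cite{N,Al}, where the recovery sequences $u+\ve w(x,x/\ve)$ are standard. For local integrals, homogenization was reduced to weak convergence in $L^p$ by unfolding in \cite{CDD}. Two-scale limits of difference quotients appear in Brusca's work \cite{Brusca} on energies of convolution type. The translation estimate is \cite[Lemma 2.1]{FBS}, and the idea that it makes the oscillations harmless at large scales is also taken from \cite{FBS}.

\medskip
\noindent\textbf{Organization.} Three elementary lemmas are collected in Section \ref{sec.tools}. The theorem is stated and proved in Section \ref{sec.joint}, and we close with some remarks in Section \ref{sec.com}.

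\section{Setting and tools}\label{sec.tools}

\subsection{Kernels and notation}
Fix $n\ge1$ and $1<p<\infty$, and write $d\omega$ for $d\mathcal H^{n-1}(\omega)$. The kernel $m\colon\R^n\times\R^n\to\R$ and the profile $a\colon\R^n\times\Sn\to\R$ are Borel functions, $Q$-periodic in the first variable. We assume that
\begin{equation}\label{H}\tag{$H$}
0<m_-\le m,\,a\le m_+<\infty
\end{equation}
and that
\begin{equation}\label{K}\tag{$K$}
\varpi(\rho):=\operatorname*{ess\,sup}_{0<r<\rho}\int_Q\int_{\Sn}|m(y,r\omega)-a(y,\omega)|\,d\omega\,dy\longrightarrow0\qquad\text{as }\rho\downarrow0 .
\end{equation}
These assumptions hold in the setting of \cite[Theorem 4.1]{FBS}, where $|m(y,r\omega)-a(y,\omega)|\le C_0r$ for all $y$, $\omega$ and $0<r<1$.

The densities \eqref{densities} are convex in $\xi$; for $\A^*$ this is because it is the infimum over $v$ of a jointly convex function of $(\xi,v)$. Moreover $0\le\A^*(\xi)\le\bar\A(\xi)\le C|\xi|^p$. Hence $\A^*$ and $\bar\A$ are continuous, and $\intr\A^*(\nabla u)$ and $\intr\bar\A(\nabla u)$ depend continuously on $u\in W^{1,p}(\R^n)$.

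Translations and difference quotients are denoted, in any dimension, by
$$
\tau_hu(x)=u(x+h),\qquad D_hu(x)=\frac{u(x)-u(x-h)}{|h|}.
$$

\subsection{Translations and difference quotients}
The first lemma rests on a subadditivity argument of the kind used in \cite{BBM}.

\begin{lema}[Translations]\label{transl}
There is $C=C(n,p,m_-)$ such that
$$
\|\tau_hu-u\|_p^p\le C|h|^{sp}\,\E_{\ve,s}(u)
$$
for all $u\in L^p(\R^n)$, $h\ne0$, $\ve>0$ and $s\in(0,1)$.
\end{lema}

\begin{proof}
The function $\phi(h)=\|\tau_hu-u\|_p$ is even and subadditive. Let $0<\rho<|h|$ and $N=\lceil|h|/\rho\rceil\le2|h|/\rho$. For $z\in B_\rho$ we have $\phi(h)\le N\big(\phi(z)+\phi(\frac hN-z)\big)$, and both $z$ and $\frac hN-z$ lie in $B_{2\rho}$. Taking $p$-th powers and averaging in $z$,
$$
\frac{\phi(h)^p}{|h|^p}\le\frac C{\rho^{n+p}}\int_{B_{2\rho}}\phi(z)^p\,dz .
$$
Multiply by $p(1-s)\rho^{p(1-s)-1}$ and integrate over $0<\rho<|h|$. This gives
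$$
\frac{\phi(h)^p}{|h|^{sp}}\le C(1-s)\intr\phi(z)^p\int_{|z|/2}^\infty\frac{d\rho}{\rho^{n+sp+1}}\,dz\le C(1-s)\intr\frac{\phi(z)^p}{|z|^{n+sp}}\,dz\le C\,\E_{\ve,s}(u),
$$
as claimed.
\end{proof}

\begin{lema}[Difference quotients]\label{quot}
Let $g_k\rightharpoonup g$ weakly in $L^p_{\rm loc}(\R^d)$, let $e\in\R^d$ be a unit vector, and let $0<\lambda_k\to0$. Then $D_{\lambda_ke}g_k\to\nabla g\cdot e$ in $\mathcal D'(\R^d)$. If these quotients are bounded in $L^p(U)$ for an open set $U$, then $\nabla g\cdot e\in L^p(U)$.
\end{lema}

\begin{proof}
For $\psi\in C_c^\infty(\R^d)$ we have $\int\psi\,D_{\lambda_ke}g_k=\int g_k\,D_{-\lambda_ke}\psi$, and $D_{-\lambda_ke}\psi\to-\nabla\psi\cdot e$ uniformly, with supports in a fixed ball. The last assertion follows because $L^p(U)$ is reflexive.
\end{proof}

\subsection{Unfolding}
Let $X=\R^n\times Q$, and let $\lfloor\cdot\rfloor$ be the componentwise integer part. For $f\in L^p(\R^n)$ set
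$$
T_\ve f(x,y)=f\Big(\ve\Big\lfloor\frac x\ve\Big\rfloor+\ve y\Big),\qquad(x,y)\in\R^n\times\R^n .
$$
Note that $y$ is allowed to leave $Q$. A function of $x$ is also regarded as a function of $(x,y)$.

\begin{lema}[Unfolding]\label{unfold}
If $f\in L^p(\R^n)$, $b\ge0$ is measurable and $Q$-periodic, and $R\ge\sqrt n$, then
\begin{gather}
\intr b\Big(\frac x\ve\Big)|f(x)|^p\,dx=\int_Xb(y)\,|T_\ve f(x,y)|^p\,dx\,dy,\label{U1}\\
\|T_\ve f-f\|_{L^p(\R^n\times B_R)}\le|B_{2R}|^{1/p}\sup_{|h|\le2R\ve}\|\tau_hf-f\|_p .\label{U2}
\end{gather}
\end{lema}

\begin{proof}
For $j\in\mathbb Z^n$, the points $x\in\ve(j+Q)$ contribute $\ve^n\int_Qb(y)|f(\ve j+\ve y)|^pdy$ to each side of \eqref{U1}. For \eqref{U2}, fix $x$ and substitute $z=y+\lfloor\frac x\ve\rfloor-\frac x\ve$ to get
$$
\int_{B_R}|T_\ve f(x,y)-f(x)|^p\,dy\le\int_{B_{2R}}|f(x+\ve z)-f(x)|^p\,dz .
$$
Then integrate in $x$.
\end{proof}

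\section{The joint limit}\label{sec.joint}

\subsection{Setting and statements}
Let $\ve_k>0$ and $s_k\in(0,1)$ satisfy
\begin{equation}\label{theta}
\ve_k\to0,\qquad\alpha_k:=p(1-s_k)\to0,\qquad\ve_k^{\alpha_k}\to\theta\in[0,1].
\end{equation}
Put $\E_k=\E_{\ve_k,s_k}$ and
$$
\E_\theta(u)=\theta\intr\A^*(\nabla u)\,dx+(1-\theta)\intr\bar\A(\nabla u)\,dx
$$
for $u\in W^{1,p}(\R^n)$, with $\E_\theta(u)=+\infty$ for all other $u$.

\begin{thm}\label{main}
Under \eqref{H}, \eqref{K} and \eqref{theta} the following hold.
\begin{enumerate}
\item (Compactness) A sequence with $\sup_k\big(\|u_k\|_p+\E_k(u_k)\big)<\infty$ is precompact in $L^p_{\rm loc}(\R^n)$, and its limit points lie in $W^{1,p}(\R^n)$.
\item (Liminf) If $\sup_k\|u_k\|_p<\infty$ and $u_k\to u$ in $L^p_{\rm loc}(\R^n)$, then $\E_\theta(u)\le\liminf_k\E_k(u_k)$.
\item (Limsup) Each $u\in W^{1,p}(\R^n)$ is the limit in $L^p(\R^n)$ of a sequence with $\limsup_k\E_k(u_k)\le\E_\theta(u)$. When $u=0$ a.e.\ outside a bounded Lipschitz open set $\Omega$, one can choose $u_k\in C_c^\infty(\Omega)$.
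\end{enumerate}
Thus $\E_\theta$ is the $\Gamma$-limit of $\E_k$ in $L^p(\R^n)$, and also in the subspace of functions vanishing a.e.\ outside such a set $\Omega$.
\end{thm}

Discarding finitely many terms, we suppose that $\ve_k\le1$ and $s_k\ge\frac12$. Constants $C$ never depend on $k$. For $t\in(0,1)$ and $\omega\in\Sn$ define
$$
r_k=r_k(t)=t^{1/\alpha_k},\qquad m_k(y,\omega,t)=m(y,r_k\omega),\qquad G_ku(x,y,\omega,t)=T_{\ve_k}(D_{r_k\omega}u)(x,y).
$$
In the part $|h|<1$ of \eqref{energy} write $h=r\omega$ and $t=r^{\alpha_k}$, so that $(1-s_k)r^{\alpha_k-1}dr=\frac1p\,dt$, and apply \eqref{U1}. For every $u\in L^p(\R^n)$ we obtain
\begin{equation}\label{rep}
\E_k(u)=\frac1p\int_0^1\int_{\Sn}\int_Xm_k\,|G_ku|^p\,dx\,dy\,d\omega\,dt+\mathcal R_k(u),\qquad0\le\mathcal R_k(u)\le C\alpha_k\|u\|_p^p .
\end{equation}
The remainder is the part $|h|>1$, and it is estimated by means of $\|\tau_hu-u\|_p\le2\|u\|_p$.

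The weights in \eqref{rep} converge:
\begin{equation}\label{weights}
m_k\to a\qquad\text{in }L^1\big(Q\times\Sn\times(0,1)\big).
\end{equation}
Indeed, for $0<\rho<1$, splitting at $t=\rho^{\alpha_k}$ bounds the norm of $m_k-a$ by $\varpi(\rho)+C(1-\rho^{\alpha_k})$, and we let $k\to\infty$ and then $\rho\to0$ (as in \cite[Lemma 3.3]{FBS}).

For each $t\in(0,1)$ we have $r_k\to0$, and
\begin{equation}\label{scales}
\frac{r_k}{\ve_k}\to0\quad\text{if }t<\theta,\qquad\qquad\frac{\ve_k}{r_k}\le\frac{\ve_k^{s_k}}{r_k}\to0\quad\text{if }t>\theta .
\end{equation}
This is because $1/\alpha_k\to\infty$, while $(r_k/\ve_k)^{\alpha_k}\to t/\theta<1$ in the first case and $(\ve_k^{s_k}/r_k)^{\alpha_k}\to\theta/t<1$ in the second.

We now describe the limits of $G_ku_k$. For $u\in W^{1,p}(\R^n)$ and $w\in L^p(\R^n;W^{1,p}_{\rm per}(Q))$ let
$$
G_{u,w}(x,y,\omega,t)=\big(\nabla u(x)+\chi_{(0,\theta)}(t)\,\nabla_yw(x,y)\big)\cdot\omega
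$$
and
\begin{equation}\label{F}
\begin{aligned}
\F(u,w)&:=\frac1p\int_0^1\int_{\Sn}\int_Xa\,|G_{u,w}|^p\,dx\,dy\,d\omega\,dt\\
&\phantom{:}=\theta\int_X\A(y,\nabla u+\nabla_yw)\,dx\,dy+(1-\theta)\intr\bar\A(\nabla u)\,dx\ \ge\ \E_\theta(u).
\end{aligned}
\end{equation}
The inequality holds because $w(x,\cdot)$ is a competitor in the definition of $\A^*(\nabla u(x))$ for a.e.\ $x$. The next two statements, which do not involve the kernel, concern sequences $u_k\in L^p(\R^n)$ such that
\begin{equation}\label{seq}
u_k\to u\text{ in }L^p_{\rm loc}(\R^n),\qquad u\in W^{1,p}(\R^n),\qquad\|\tau_hu_k-u_k\|_p\le C|h|^{s_k}\ \text{ for all }h,k .
\end{equation}

\begin{prop}[Large scales]\label{large}
Assume \eqref{seq}. For all $t\in(\theta,1)$ and $\omega\in\Sn$,
$$
G_ku_k(\cdot,\cdot,\omega,t)\to\nabla u\cdot\omega\qquad\text{in }\mathcal D'(X).
$$
\end{prop}

\begin{prop}[Small scales]\label{small}
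Assume \eqref{seq} and $\theta>0$. There are a function $w\in L^p(\R^n;W^{1,p}_{\rm per}(Q))$ and a subsequence along which, for all $t\in(0,\theta)$ and $\omega\in\Sn$,
$$
G_ku_k(\cdot,\cdot,\omega,t)\to(\nabla u+\nabla_yw)\cdot\omega\qquad\text{in }\mathcal D'(X).
$$
\end{prop}

\subsection{The large scales}

\begin{proof}[Proof of Proposition \ref{large}]
Let $f_k=D_{r_k\omega}u_k$. By Lemma \ref{quot}, $f_k\to\nabla u\cdot\omega$ in $\mathcal D'(\R^n)$, hence in $\mathcal D'(X)$. Since $\|\tau_hf_k-f_k\|_p\le\frac2{r_k}\|\tau_hu_k-u_k\|_p$, it follows from \eqref{U2}, \eqref{seq} and \eqref{scales} that
\[
\|T_{\ve_k}f_k-f_k\|_{L^p(X)}\le C\,\frac{\ve_k^{s_k}}{r_k}\to0 .\qedhere
\]
\end{proof}

\subsection{The small scales}

\begin{proof}[Proof of Proposition \ref{small}]
Set
$$
U_k=T_{\ve_k}u_k,\qquad V_k(x,y)=\frac{U_k(x,y)-u_k(x)}{\ve_k}.
$$
By \eqref{U2} and \eqref{seq}, $\|V_k\|_{L^p(\R^n\times B_R)}\le C_R\,\ve_k^{s_k-1}$, and $\ve_k^{s_k-1}\to\theta^{-1/p}<\infty$. Therefore $U_k=u_k+\ve_kV_k\to u$ in $L^p_{\rm loc}(\R^{2n})$ and, along a subsequence, $V_k\rightharpoonup V$ weakly in $L^p(\R^n\times B_R)$ for every $R$. Define
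$$
w(x,y)=V(x,y)-\nabla u(x)\cdot y .
$$

\emph{Step 1: the limit.} If $t<\theta$, then $\eta_k=r_k/\ve_k\to0$ by \eqref{scales}, and Lemma \ref{quot} in $\R^{2n}$ gives
$$
G_ku_k=\frac{V_k(x,y)-V_k(x,y-\eta_k\omega)}{\eta_k}\longrightarrow\nabla_yV\cdot\omega=(\nabla u+\nabla_yw)\cdot\omega\qquad\text{in }\mathcal D'(\R^{2n}).
$$

\emph{Step 2: periodicity of $w$.} For each vector $e$ of the canonical basis, $U_k(x,y-e)=U_k(x-\ve_ke,y)$, so that
$$
V_k(x,y)-V_k(x,y-e)=\frac{U_k(x,y)-U_k(x-\ve_ke,y)}{\ve_k}.
$$
By Lemma \ref{quot} the right-hand side tends to $\nabla u(x)\cdot e$ in $\mathcal D'(\R^{2n})$. Thus $V(x,y)-V(x,y-e)=\nabla u(x)\cdot e$, which says that $w$ is $Q$-periodic in $y$.

\emph{Step 3: integrability of $\nabla_yw$.} For $z\in\R^n$, \eqref{U1} and \eqref{seq} give
$$
\|V_k(\cdot,\cdot+z)-V_k\|_{L^p(X)}=\ve_k^{-1}\|\tau_{\ve_kz}u_k-u_k\|_p\le C\ve_k^{s_k-1}|z|^{s_k}.
$$
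Passing to the weak limit, and using $\nabla u\in L^p$, we get $\|w(\cdot,\cdot+z)-w\|_{L^p(X)}\le C|z|$. By periodicity such a bound holds on every $\R^n\times B_R$, so $\nabla_yw\in L^p(\R^n\times B_R)$ by Lemma \ref{quot} with $g_k=w$. Hence $w\in L^p(\R^n;W^{1,p}_{\rm per}(Q))$.
\end{proof}

\subsection{The upper bound}

\begin{prop}[Recovery sequence]\label{rec}
Let $\Omega\subset\R^n$ be open, $u\in C_c^\infty(\Omega)$ and $\gamma>0$. There are $u_k\in C_c^\infty(\Omega)$ with $u_k\to u$ in $L^p(\R^n)$ and $\lim_k\E_k(u_k)\le\E_\theta(u)+\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: the corrector.} We may assume $u\ne0$. Take a bounded open set $\Omega'$ with $\operatorname{supp}u\subset\Omega'\subset\Omega$. Smooth periodic functions are dense in $W^{1,p}_{\rm per}(Q)$, so for each $x_0\in\operatorname{supp}u$ one of them, $v$, satisfies
$$
\int_Q\A\big(y,\nabla u(x)+\nabla v(y)\big)\,dy<\A^*(\nabla u(x))+\frac\gamma{|\Omega'|}
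$$
at $x=x_0$. By continuity the inequality persists in a ball around $x_0$ contained in $\Omega'$. Cover $\operatorname{supp}u$ by finitely many such balls $B^i$, with corresponding functions $v_i$. Choose $0\le\varphi_i\in C_c^\infty(B^i)$ with $\sum_i\varphi_i\le1$ everywhere and $\sum_i\varphi_i=1$ on $\operatorname{supp}u$, and set $w(x,y)=\sum_i\varphi_i(x)v_i(y)$. Then $\nabla u+\nabla_yw=\sum_i\varphi_i\,(\nabla u+\nabla v_i)$. Since $\A(y,\cdot)$ is convex and vanishes at $0$,
$$
\int_Q\A(y,\nabla u+\nabla_yw)\,dy\le\sum_i\varphi_i\int_Q\A(y,\nabla u+\nabla v_i)\,dy\le\A^*(\nabla u)+\frac\gamma{|\Omega'|}\chi_{\Omega'} .
$$
Integrating in $x$, we get $\F(u,w)\le\E_\theta(u)+\gamma$.

\emph{Step 2: the energy.} Let $u_k(x)=u(x)+\ve_kw(x,x/\ve_k)$. These functions are smooth, uniformly Lipschitz and supported in a fixed compact subset of $\Omega$, and they converge uniformly to $u$. Fix $(x,y)\in X$, $\omega\in\Sn$ and $t\in(0,1)\setminus\{\theta\}$, and put $x_k=\ve_k\lfloor x/\ve_k\rfloor+\ve_ky$ and $\eta_k=r_k/\ve_k$. By periodicity,
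$$
G_ku_k=D_{r_k\omega}u(x_k)+\frac{w(x_k,y)-w(x_k-\ve_k\eta_k\omega,\,y-\eta_k\omega)}{\eta_k}.
$$
Since $x_k\to x$ and $r_k\to0$, the first term tends to $\nabla u(x)\cdot\omega$. If $t<\theta$, then $\eta_k\to0$ and the second term tends to $\nabla_yw(x,y)\cdot\omega$ by the mean value theorem. If $t>\theta$, then $\eta_k\to\infty$ and it tends to $0$, because $w$ is bounded. So $G_ku_k\to G_{u,w}$ a.e. The functions $G_ku_k$ are uniformly bounded and vanish for $x$ outside a fixed ball. By \eqref{weights} we may therefore replace $m_k$ by $a$ in \eqref{rep}, with an error tending to $0$, and dominated convergence gives $\E_k(u_k)\to\F(u,w)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
(1) By Lemma \ref{transl}, $\|\tau_hu_k-u_k\|_p\le C|h|^{s_k}$, which is at most $C|h|^{1/2}$ for $|h|\le1$. A bounded sequence in $L^p(\R^n)$ on which translations are equicontinuous is precompact in $L^p_{\rm loc}(\R^n)$, by the Kolmogorov--Riesz theorem \cite[Theorem 4.26]{Brezis}. By Fatou's lemma a limit point $u$ belongs to $L^p(\R^n)$ and satisfies $\|\tau_hu-u\|_p\le C|h|$. So $u\in W^{1,p}(\R^n)$ by Lemma \ref{quot}.

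\smallskip
(2) Suppose that the liminf is finite, and pass to a subsequence with bounded energy along which it is a limit. By (1) and Lemma \ref{transl}, \eqref{seq} holds. Passing to a further subsequence, we may assume that the convergence \eqref{weights} holds a.e.\ and, if $\theta>0$, that the conclusion of Proposition \ref{small} holds. If $\theta=0$, set $w=0$.

For a.e.\ $(\omega,t)$ we have $t\ne\theta$ and $m_k(\cdot,\omega,t)\to a(\cdot,\omega)$ a.e.\ in $Q$. We claim that for such a pair
\begin{equation}\label{lsc}
\int_Xa\,|G_{u,w}|^p\,dx\,dy\le\liminf_{k\to\infty}\int_Xm_k\,|G_ku_k|^p\,dx\,dy .
\end{equation}
If the right-hand side is finite, then $G_ku_k$ is bounded in $L^p(X)$ along a subsequence which attains it, because $m_k\ge m_-$. By Propositions \ref{large} and \ref{small}, this subsequence converges weakly in $L^p(X)$ to $G_{u,w}$. For every $\psi\in L^{p'}(X)$, dominated convergence gives $m_k^{1/p}\psi\to a^{1/p}\psi$ in $L^{p'}(X)$. Hence $m_k^{1/p}G_ku_k\rightharpoonup a^{1/p}G_{u,w}$, and \eqref{lsc} is the weak lower semicontinuity of the norm.

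Now integrate \eqref{lsc} in $(\omega,t)$. By \eqref{F}, Fatou's lemma and \eqref{rep},
$$
\E_\theta(u)\le\F(u,w)\le\liminf_{k\to\infty}\E_k(u_k).
$$

(3) Take $\Omega=\R^n$ if no set is prescribed. In both cases $u$ is a limit in $W^{1,p}(\R^n)$ of functions in $C_c^\infty(\Omega)$; for Lipschitz $\Omega$ this is the usual description of $W^{1,p}_0(\Omega)$ by extension by zero \cite[Theorem 5.29]{AF}. Since $\E_\theta$ is continuous on $W^{1,p}(\R^n)$, Proposition \ref{rec} provides, for each $j\ge1$, functions $u_k^j\in C_c^\infty(\Omega)$ and an index $k_j$ such that
$$
\|u_k^j-u\|_p\le\frac1j,\qquad\E_k(u_k^j)\le\E_\theta(u)+\frac1j\qquad\text{for }k\ge k_j .
$$
Choose the $k_j$ strictly increasing, and put $u_k=u_k^j$ for $k_j\le k<k_{j+1}$ and $u_k=0$ for $k<k_1$.

Both assertions on $\Gamma$-convergence follow from (2) and (3), the upper bound being trivial when $u\notin W^{1,p}(\R^n)$.
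\end{proof}

\section{Further comments}\label{sec.com}

\begin{itemize}
\item \emph{Varying kernels.} Apart from periodicity and the bounds \eqref{H}, the proof uses the kernel only through \eqref{weights}. Theorem \ref{main} therefore remains true for periodic kernels $m^{(k)}$ with common bounds, provided that $m^{(k)}(y,t^{1/\alpha_k}\omega)\to a(y,\omega)$ in $L^1(Q\times\Sn\times(0,1))$.
\item \emph{Coupling of the scales.} The different values of $t$ interact through Lemma \ref{transl}, and a bound at a single scale would not give Proposition \ref{large}. For example, let $n=1$, $u,\varphi\in C_c^\infty(\R)$, $r_k\to0$ with $r_k/\ve_k\in\frac12+\mathbb N$, and $u_k=u+r_k\varphi(x)\sin(2\pi x/\ve_k)$. Then $D_{r_k}u_k$ is bounded in $L^p$, but its unfolding tends to $u'(x)+2\varphi(x)\sin2\pi y$, however large $r_k/\ve_k$ is.
\item \emph{Limitations.} The argument relies on weak compactness, so it does not reproduce the explicit errors in the intermediate steps of \cite{FBS}. Like the theorem of \cite{FBS}, it does not include the coefficients of \cite{BMS} which oscillate in both variables.
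\end{itemize}

\end{document}
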